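\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Op}{\mathcal{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weakly dispersive Benjamin-Ono equations]{Global well-posedness of weakly dispersive Benjamin-Ono equations below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\partial_tu+\partial_xD_x^au=u\partial_xu$ is shown to be globally well-posed in $H^s$ for $s>\frac34(1-a)$, on the circle and on the line, in the whole mass subcritical range $1/2<a<1$. For $a>3/5$ this includes data of infinite energy. For every $0<a<1$ local well-posedness is proved for $s>\max\{\frac34(1-a),1-\frac32a\}$. Thus any positive amount of dispersion lowers the threshold $3/2$ of Burgers' equation to below $1$.
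\end{abstract}
\maketitle

\section{Introduction}

This article concerns real-valued solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{cl}
\partial_tu+\partial_xD_x^au&=u\partial_xu,\quad (t,x)\in\R\times\K,\\
u(0)&=u_0\in H^s(\K),
\end{array}\right.
\end{equation}
where $\K$ is $\T=\R/2\pi\mathbb Z$ or $\R$, $D_x=(-\partial_x^2)^{1/2}$, and $0<a<1$. These equations lie between Burgers' equation ($a=0$) and the Benjamin-Ono equation ($a=1$).

We call \eqref{eq} locally well-posed in $H^s$ if for every ball of $H^s$ there is $T>0$ with the following property: smooth data in the ball have smooth solutions on $[-T,T]$, and the solution map extends continuously to a map from the ball into $C([-T,T];H^s)$. If every $T$ is allowed, we speak of global well-posedness.

Smooth solutions conserve the mass $\int u^2$ and the energy $\int\frac12|D_x^{a/2}u|^2-\frac16u^3$. The scaling critical exponent is $1/2-a$, so the problem is mass subcritical for $a>1/2$. On the basis of numerical simulations, Klein and Saut \cite{KS} conjectured global well-posedness in that range.

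We first recall the results for $a\ge1$. The Benjamin-Ono equation is globally well-posed for $s>-1/2$ by integrable methods \cite{GKT,KLV}. For $1<a<2$ on the line, Tao's gauge transform \cite{Tao} was adapted by Herr, Ionescu, Kenig and Koch \cite{HIKK} to reach $L^2$, and by Ai and Liu \cite{AL} to reach $s>\frac34(1-a)$. On the circle, Schippa \cite{Sch} combined short time estimates with modified energies. He obtained local well-posedness for $s>3/2-a$ if $1<a\le3/2$, and global well-posedness in $L^2$ if $3/2<a<2$. He also drew attention to the range $0<a<1$.

For $0<a<1$ the energy method gives $s>3/2$ \cite{ABFS}, and Burgers' equation is ill-posed in $H^{3/2}(\R)$ \cite{LPS}. On the line the threshold was lowered to $\frac32-\frac38a$ by Linares, Pilod and Saut \cite{LPS} and to $\frac32-\frac54a$ by Molinet, Pilod and Vento \cite{MPV1}. On the circle J\"ockel \cite{Joc} reached $\frac32-a$. The closest earlier work is \cite{MPV2}. It proves local well-posedness on both domains for
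\[
s>1-\tfrac34a\ \ (a\ge\tfrac23),\qquad s>\tfrac32(1-a)\ \ (\tfrac13\le a\le\tfrac23),\qquad s>\tfrac32-\tfrac a{1-a}\ \ (a\le\tfrac13).
\]
These solutions are global if $a>2/3$, and the energy space is covered if $a>4/5$. Whether gauge transforms can be used for $a<1$ is mentioned there as an open question.

Our main result is the following.

\begin{theorem}\label{thm:global}
Let $1/2<a<1$ and $s>\frac34(1-a)$. Then \eqref{eq} is globally well-posed in $H^s(\T)$ and in $H^s(\R)$.
\end{theorem}

It rests on a local theory which applies to every positive dispersion.

\begin{theorem}\label{thm:local}
Let $0<a<1$ and $s>s_a:=\max\{\frac34(1-a),\,1-\frac32a\}$. Then \eqref{eq} is locally well-posed in $H^s(\T)$ and in $H^s(\R)$.
\end{theorem}

\begin{remark}
For $a>3/5$ we have $s_a<a/2$, so Theorem \ref{thm:global} covers data of infinite energy. For $s$ close to $s_a$ the proof then gives $\|u(t)\|_{H^s}\lesssim(1+|t|)^{20(a-2s)}$. The thresholds quoted above tend to $3/2$ as $a\to0$, whereas $s_a<1$ for all $a>0$.
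\end{remark}

\begin{remark}
Formally, the envelope of a wave packet of frequency $N$ solves a cubic Schr\"odinger equation with dispersion $N^{a-1}$ and coupling $N^{1-a}$. For data of size one in $H^s$ this equation is perturbative on unit times precisely when $s\ge\frac34(1-a)$. This suggests that the exponent in Theorem \ref{thm:global} is optimal, but we prove no ill-posedness result. Uniqueness is asserted only among limits of smooth solutions.
\end{remark}

The proof begins with a gauge transform of arbitrarily high order. At frequency $N$ we construct a phase $\phi(t,x,\xi)$, polynomial in the low frequencies of $u$, for which $e^{i(\xi x-t\xi^{1+a}+\phi)}$ almost solves the paradifferential equation. The phase is large and rough. However, it is Lipschitz in $(t,x)$ and analytic in $\xi$, and this suffices for bilinear and Strichartz estimates. The remaining interactions are removed by normal forms.

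For a solution $u$, a solution $w$ of the linearized equation, and large $N$, this leads to estimates of the form
\[
\left\{\begin{array}{l}
\|P_Nu\|_{S_N}\le C\|P_{\sim N}u(0)\|_{L^2}+C(\|u\|_{X^s})N^{-s'-\delta/2}\|u\|_{X^{s'}},\quad s'\ge s,\\[2pt]
\|P_Nw\|_{S_N}\le C\|P_{\sim N}w(0)\|_{L^2}+C(\|u\|_{X^s})N^{-\sigma-\delta/3}\|w\|_{Y},
\end{array}\right.
\]
where $\sigma$ is slightly below $s-(1-a)$. They give Theorem \ref{thm:local}.

For $a>1/2$ the phase can be constructed using only the mass. We can therefore prove Strichartz estimates for large solutions, with a time localization adapted to the size of each frequency. Together with a modified energy whose derivative is quintic, they give Theorem \ref{thm:global}.

Several ingredients have well-known sources. Combining a gauge transform with a normal form goes back to Ifrim and Tataru \cite{IT}, and pseudodifferential gauges appear in \cite{HIKK,AL,Said}. Frequency dependent time localization is used as in \cite{KT,KK,Sch}. The passage from bilinear to linear estimates follows \cite{TVV}; for the $L^4$ estimate with constant coefficients see \cite{CHKL}. The commutator $g$ below is that of \cite{CET}. The modified energy is the one of the $I$-method \cite{CKSTT}, whose cubic term is also used in \cite{Sch,MPV2}.

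Section \ref{sec:not} fixes notation, and Section \ref{sec:lin} contains the estimates for rough phases. The phase is constructed in Section \ref{sec:phase}, and Theorem \ref{thm:local} is proved in Section \ref{sec:nonlin}. Sections \ref{sec:large} and \ref{sec:energy} contain the global theory.

\section{Notation and function spaces}\label{sec:not}

Put $\omega(\xi)=\xi|\xi|^a$ and $D=-i\partial_x$, so that \eqref{eq} reads $(\partial_t+i\omega(D))u=\frac12\partial_x(u^2)$. By the symmetry $u(t,x)\mapsto u(-t,-x)$ we consider only positive times. Space-time norms are taken over $[0,T]\times\K$ with $T\le1$.

We use the classical theory \cite{ABFS,BS}: data in $H^\infty$ have unique local solutions, which persist as long as the $H^2$ norm stays bounded and depend differentiably on the data. By a \emph{smooth solution} we mean one with $u(0)\in\partial_xH^\infty$. This condition is preserved by the flow.

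Let $\langle f\rangle$ be the mean of $f$ on $\T$, and put $\langle f\rangle=0$ on $\R$. Let $\Pi f=f-\langle f\rangle$. On $\T$ we write $\partial^{-1}f$ for the primitive of $\Pi f$ with mean zero, and on $\R$ for $\int_{-\infty}^xf$. In both cases $\|\partial^{-1}f\|_\infty\lesssim\|f\|_1$. On $\T$, the symbol $d\xi$ denotes counting measure.

Fix an even smooth cutoff $\rho$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_1=\rho(D)$ and $P_M=\rho(D/M)-\rho(2D/M)$ for dyadic $M\ge2$. We write $u_M=P_Mu$, and $P_M^+$ for the positive frequency part of $P_M$.

From now on
\begin{gather*}
d=1-a,\qquad b=\max(0,1-3a),\qquad \beta=\frac{d+b}8,\\
s=s_a+\eps,\qquad \alpha=s-\beta,\qquad \kappa=d+\delta,\qquad\sigma=s-\kappa .
\end{gather*}
Here $\eps>0$ is small depending on $a$, and $\delta>0$ is small depending on $a$ and $\eps$. Checking the cases $a\ge1/3$ and $a\le1/3$ gives
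\begin{equation}\label{num}
\begin{gathered}
s_a=\tfrac d2+2\beta,\qquad \tfrac d8\le\beta<\tfrac14,\qquad 0<\tfrac d2-\beta\le\tfrac14,\\
s_a+a\ge\tfrac56,\qquad d-2\beta+(\tfrac12-s_a)_+=\tfrac12 .
\end{gathered}
\end{equation}
The notation $X\lessapprox X'$ means $X\lesssim H^{C\delta}X'$, where $C$ does not depend on $\delta$ and $H$ is the largest frequency involved. It absorbs the logarithms arising from dyadic sums.

The function spaces are given by
\begin{gather*}
\|f\|_{S_N}=\|f\|_{L^\infty L^2}+N^{-\beta-\delta}\|f\|_{L^4},\\
\|G\|_{S_N'}=\inf_{G=G_1+G_2}\big(\|G_1\|_{L^1L^2}+N^{\beta+\delta}\|G_2\|_{L^{4/3}}\big),\\
\|u\|_{X^{s'}}^2=\sum_NN^{2s'}\|u_N\|_{S_N}^2,\qquad \|w\|_Y=\|w\|_{X^\sigma}+\|\partial^{-1}w_1\|_{L^\infty L^2}.
\end{gather*}

Let $\Op_m$ be the multilinear Fourier multiplier with symbol $m(\eta_1,\dots,\eta_k)$. The output frequency is always called $\eta=\sum\eta_j$. The \emph{norm of $m$ on a set} is the infimum of the total variations of the measures on $\R^k$ whose Fourier transform equals $m$ on that set. We write $\|m\|_M$ for the norm on $[-M,M]^k$. On inputs with frequencies in the set, $\Op_m$ is a superposition of products of translates. Hence it obeys H\"older's inequality with this norm as constant.

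The norm is submultiplicative and does not increase under linear substitutions. Functions which are smooth at the scale of a rectangle, in any linear coordinates, have bounded norm on it. The operator $\Pi$ is a convolution with a real finite measure. Moreover, $|\eta|^a$ has norm $O(M^a)$ on $|\eta|\le M$, and $1/\eta$ has norm $O(1/K)$ on $|\eta|\ge K$. Consequently
\[
\mu(\eta_1,\eta_2):=\frac{\omega(\eta_1)+\omega(\eta_2)}{\eta_1+\eta_2}=(1+a)\int_0^1|t\eta_1-(1-t)\eta_2|^a\,dt
\]
satisfies $\|\mu\|_M\lesssim M^a$. The function $\mu$ is smooth where $\eta_1\eta_2\ne0$. We also use the elementary relation
\begin{equation}\label{res}
|\omega(\eta_1)+\omega(\eta_2)-\omega(\eta)|\sim\max(|\eta_1|,|\eta_2|,|\eta|)^a\min(|\eta_1|,|\eta_2|,|\eta|).
\end{equation}

After symmetrization, a multilinear expression in $u$ is a sum over \emph{blocks} $\bM=(M_1\ge\dots\ge M_k)$ of dyadic input frequencies. For $k\ge2$, a block is \emph{balanced} if $16kM_2\ge M_1$. On an unbalanced block $|\eta|\ge M_1/4$.

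For a symmetric bilinear symbol $q$ put $q_\eta(x)=q(x,\eta-x)$. The symmetrized symbol of $\Op_q(\partial_x(u^2),u)$ is $i/3$ times
\begin{equation}\label{gal}
\sum_{j=1}^3(\eta-\eta_j)q_\eta(\eta_j)=\eta\big(q_\eta(\eta_1)+q_\eta(\eta_3)\big)+\Gamma[q],
\end{equation}
where $\Gamma[q]=G(\eta_1+\eta_3)-G(\eta_1)-G(\eta_3)$ and $G(x)=xq_\eta(x)$. This follows from $q_\eta(\eta_2)=q_\eta(\eta_1+\eta_3)$. Note that $\Gamma$ vanishes on constants.

\section{Linear and bilinear estimates}\label{sec:lin}

This section treats Fourier integral operators with rough phases. Fix a large dyadic $N$ and $\psi\in C_c^\infty(\frac13,3)$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac12,2]$.

A \emph{family} is a function $W(t,x,\xi)$ which is holomorphic in the disc $|\zeta|<1$, where $\zeta=(\xi-\frac53N)/(\frac32N)$. A norm of a family means the supremum of the norms over the disc, and $W^*(\xi):=\overline{W(\bar\xi)}$. In the expansion $W=\sum_n\zeta^nW_n$ we have $\|W_n\|\le\|W\|$, and $|\zeta|\le8/9$ on the support of $\psi(\xi/N)$. This reduces estimates for families to estimates for functions.

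A family $\phi$ is an \emph{admissible phase} if
\begin{equation}\label{adm}
|\partial_x\phi|\le N^{1-\delta},\qquad|\partial_t\phi|\le N^{1+a-\delta},\qquad|\phi-\phi^*|\le N^{-\delta}.
\end{equation}
By Cauchy's estimates, each $\xi$-derivative gains $N^{-1}$ for $\xi\in[N/3,3N]$. Put $e_\xi=e^{i(\xi x-t\omega(\xi)+\phi)}$ and
\[
\E(t)f=\frac1{\sqrt{2\pi}}\int\psi(\xi/N)e_\xi f(\xi)\,d\xi,\qquad
\E^*[W](t,\xi)=\frac{\psi(\xi/N)}{\sqrt{2\pi}}\int\overline{e_\xi}\,W(t,x,\xi)\,dx .
\]
For $W$ independent of $\xi$, the second operator is the adjoint of the first. All constants in this section are independent of $\phi$.

The kernel of $\E(t)\E(t')^*$ on $\R$ is an oscillatory integral with phase
\[
\Psi(\xi)=\xi(x-y)-(t-t')\omega(\xi)+\operatorname{Re}\phi(t,x,\xi)-\operatorname{Re}\phi(t',y,\xi).
\]
The imaginary parts of $\phi$ contribute a symbol of order zero. For $j\ge1$,
\begin{equation}\label{Psi}
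\partial_\xi^j\big(\Psi-\xi(x-y)+(t-t')\omega\big)=O\big(N^{1-\delta-j}(|x-y|+N^a|t-t'|)\big).
\end{equation}
On $\T$ the kernel is the periodization in $y$ of this integral, by Poisson summation.

\begin{lemma}\label{lem:fixed}
Fix $t$, and suppose $|\partial_\xi^jA(x,y,\xi)|\le N^{-j}(1+N|x-y|)$ for $j\le4$. Then the operator with kernel $\int\psi(\xi/N)^2e_\xi(x)\overline{e_\xi(y)}A\,d\xi$ is bounded on $L^p$ for $1\le p\le\infty$. Moreover,
\begin{equation}\label{frame}
\|\E\E^*-\psi(D/N)^2\|_{L^p\to L^p}\lesssim N^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Psi} and four integrations by parts, the kernel on $\R$ is $O(N(1+N|x-y|)^{-3})$. For \eqref{frame}, replace $\phi$ by $\lambda\phi$ and differentiate in $\lambda\in[0,1]$. This produces the amplitude $i(\phi(x)-\overline{\phi(y)})$, which satisfies the hypothesis with an additional factor $O(N^{-\delta})$.
\end{proof}

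In particular $\|\E^*[W]\|_2\lesssim\|W\|_2$ and $\|\E\E^*[W]\|_p\lesssim\|W\|_p$.

\begin{lemma}\label{lem:str}
Let $I\subset[0,T]$ be an interval with $|I|\le\tau\le1$. Then $\|\E f\|_{L^4(I;L^q)}\lesssim C_q\|f\|_2$ for $q=4$ with $C_4=(N^d\tau)^{1/8}\log N$. If $\tau\le N^{-a}$, the same holds for $q=\infty$ with $C_\infty=N^{d/4}$.
\end{lemma}

\begin{proof}
Let $q=\infty$. If $|x-y|\lesssim N^a|t-t'|$, then $|\Psi''|\sim N^{-d}|t-t'|$ by \eqref{Psi}, and van der Corput's lemma applies. Otherwise the kernel is $O(N(1+N|x-y|)^{-10})$. Hence on both domains it is $O(N^{d/2}|t-t'|^{-1/2})$ for $|t-t'|\le N^{-a}$. The claim follows by $TT^*$ and the Hardy-Littlewood-Sobolev inequality.

For $q=4$ we first prove a bilinear estimate. Let $f,f'$ be supported in intervals $\Delta,\Delta'$ of length $K$, where $1\le K\lesssim N$, at distance between $K$ and $2K$. We claim
\begin{equation}\label{bil}
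\|\E f\,\E f'\|_{L^2(I\times\K)}^2\lesssim(N^d/K+\tau)\|f\|_2^2\|f'\|_2^2.
\end{equation}
After subdividing $I$, it suffices to obtain the constant $N^d/K$ when $|I|\le cN^d/K$ with $c$ small. Insert smooth cutoffs to the $K/4$-neighbourhoods of $\Delta$ and $\Delta'$, and let $k,k'$ be the resulting kernels of $\E(t)\E(t')^*$. Regard the product as a linear operator acting on $f\otimes f'$. Then $TT^*$ has kernel $kk'$, and by Schur's test it is enough to bound $\iint|kk'|\,dy\,dt'$.

Fix $t,x,t'$ and put $l=KN^{-d}|t-t'|$. Since $\partial_y\Psi'=-1+O(N^{-\delta})$, the function $y\mapsto\Psi'(\xi)$ has a unique zero $y_\xi\in\R$, and $|\Psi'(\xi)|\sim|y-y_\xi|$. By \eqref{Psi} we have $|x-y_\xi|\lesssim N^a|t-t'|$, and therefore
\[
\partial_\xi y_\xi=-(t-t')\omega''(\xi)(1+O(N^{-\delta})).
\]
So the supports of the two cutoffs are mapped to intervals $\mathcal Y,\mathcal Y'$ of length $O(l)$ at distance $\sim l$. For small $c$ their union has diameter at most $1$.

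Suppose $\operatorname{dist}(y,\mathcal Y)=\varrho\gtrsim l$. On the support of the first cutoff, $|\Psi'|\ge\varrho/2$, and for $j\ge2$
\[
|\Psi^{(j)}|\lesssim N^{1-j}(\varrho+N^a|t-t'|)\lesssim K^{1-j}\varrho .
\]
Hence $|k|\lesssim K(1+K\varrho)^{-10}$. This persists after periodization, with the distance taken in $\T$. The same holds for $k'$, and always $|k|+|k'|\lesssim K$. Every point has distance $\gtrsim l$ from $\mathcal Y$ or from $\mathcal Y'$. Thus, for a fixed $y_0\in\mathcal Y$,
\[
|kk'|\lesssim K^2\big(1+Kl+K\operatorname{dist}(y,y_0)\big)^{-10}.
\]
Integration in $y$ and $t'$ gives $N^d/K$, which proves \eqref{bil}.

Now let $K_0\sim(N^d/\tau)^{1/2}$ be dyadic. A Whitney decomposition writes $(\E f)^2$ as a sum of products $\E(1_\Delta f)\E(1_{\Delta'}f)$. Either $\Delta,\Delta'$ are as above with $K\ge K_0$, or they are equal or adjacent intervals of length $K_0$. In the second case we use $\|\E(1_\Delta f)\|_\infty\lesssim K_0^{1/2}\|1_\Delta f\|_2$. In both cases the product has $L^2$ norm at most $C(\tau K_0)^{1/2}\|1_\Delta f\|_2\|1_{\Delta'}f\|_2$. Each interval has boundedly many partners, and there are $O(\log N)$ scales. The Cauchy-Schwarz inequality completes the proof.
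\end{proof}

\begin{lemma}\label{lem:short}
Let $\tau,q,C_q$ be as in Lemma \ref{lem:str}, and suppose $\partial_tv=\E^*[G]+\nu$. Then
\[
\|\E v\|_{L^4L^q}\lesssim\tau^{-1/4}C_q\big(\|v\|_{L^\infty L^2}+\tau\|\nu\|_{L^1L^2}\big)+\tau^{1/2}C_q^2\|G\|_{L^{4/3}L^{q'}} .
\]
\end{lemma}

\begin{proof}
Let $\varrho(t)=\sum_n(8/9)^n\|G_n(t)\|_{q'}$. Divide $[0,T]$ into $O(1/\tau)$ intervals of length at most $\tau$, each carrying at most a fraction $\tau$ of $\int\|\nu\|_2$ and of $\int\varrho^{4/3}$. On each interval integrate the equation. Apply Lemma \ref{lem:str} and its dual, together with the Christ-Kiselev lemma \cite{CK}: an integral operator bounded from $L^{4/3}_t$ to $L^4_t$, with Banach space values, stays bounded when restricted to $t'<t$. Then sum the fourth powers.
\end{proof}

The last lemma allows a large potential, provided that it is almost real and varies slowly.

\begin{lemma}\label{lem:linear}
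Suppose that $v=\E^*[W]$ satisfies $\partial_tv=\E^*[G-ir^*W]+\nu$, where $r=r'+r''$ and
\begin{equation}\label{rhyp}
\begin{gathered}
\|r'\|_{L^1L^\infty}\le N^{b+\delta},\qquad\|r''\|_{L^2}\le N^{-2\beta-3\delta},\\
\|r'-r'^*\|_{L^1L^\infty}+N^{-1}\|\partial_xr'\|_{L^1L^\infty}\le N^{-\delta}.
\end{gathered}
\end{equation}
If $\|W\|_{S_N}\le A$ and $\|G\|_{S_N'}+\|\nu\|_{L^1L^2}\le N^{-\delta}A$, then
\[
\|\E v\|_{S_N}\lesssim\|W(0)\|_2+N^{-\delta/2}A .
\]
\end{lemma}

\begin{proof}
Since $\|r''^*W\|_{S_N'}\le N^{-\delta}A$, we include this term in $G$. Differentiate $\|v\|_2^2$ in time. By Lemma \ref{lem:fixed}, $G$ and $\nu$ contribute $O(N^{-\delta}A^2)$.

The contribution of $r'$, added to its complex conjugate, is a quadratic form in $W$. Its kernel is as in Lemma \ref{lem:fixed}, with amplitude $i(r'(x,\xi)-r'^*(y,\xi))$. By the last condition in \eqref{rhyp}, it also contributes $O(N^{-\delta}A^2)$. This proves the $L^\infty L^2$ bound.

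For the $L^4$ bound apply Lemma \ref{lem:short} with $\tau=N^{-b-\delta}$, and include $-i\E^*[r'^*W]$ and the $L^1L^2$ part of $G$ in $\nu$. This gives $\|\E v\|_{L^4}\lesssim N^{\beta+\delta/8}(\log N)^2A$.
\end{proof}

\section{Construction of the phase}\label{sec:phase}

Let $u$ be a smooth solution with
\begin{equation}\label{weak}
\|u\|_{L^\infty H^\varsigma}\le R,\qquad0\le\varsigma\le\tfrac12,\qquad c_0:=a+\varsigma-\tfrac12>0 .
\end{equation}
We shall take $\varsigma=\min(s,1/2)$ in the local theory and $\varsigma=0$ in the global theory. Implicit constants may now depend on $R$. In this section they may also contain a power of $\log N$. Put
\[
L=N^{1-\delta},\qquad V=\rho(D/L)u,\qquad g=\rho(D/L)(u^2)-V^2,\qquad Q=N^{1/2-\varsigma}.
\]
Then $\|V\|_\infty\lesssim Q=N^{a-c_0}$, and
\begin{equation}\label{Veq}
(\partial_t+i\omega(D))V=\tfrac12\partial_x(V^2+g).
\end{equation}
The symbol of $g$ is $\rho(\eta/L)-\rho(\eta_1/L)\rho(\eta_2/L)$. It vanishes unless $M_1\gtrsim L$, and unless $M_1\lesssim L$ or $M_2\sim M_1$. Since it is zero for $\eta_2=0$, we have
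\begin{equation}\label{gsym}
\text{the symbol of $g$ has norm }O(\min(1,M_2/L))\text{ on the block }(M_1,M_2).
\end{equation}

Let $J=\lceil10/\delta\rceil$. For a phase $\phi$ with $p=\partial_x\phi$, define
\[
\mathcal F=\sum_{j=1}^J\frac{\omega^{(j)}(\xi)}{j!}(p+D)^j1-V(\xi+p),\qquad r=\partial_t\phi+\mathcal F .
\]
Up to a Taylor remainder, $(\partial_t+i\omega(D)-V\partial_x)e_\xi$ equals $ire_\xi$.

\begin{proposition}\label{prop:phase}
For $N\ge N_0(R)$ there is an admissible phase $\phi$, polynomial in $u$, such that $p$ and $r$ have spatial frequencies $O(L)$ and the following holds. We have $r=r'+r''$ with $r'=r_1+r_2+r_3+r_4$. The terms $r_1,r_2,r_3$ are sums over balanced blocks with $M_1\lesssim L$, and at each time
\begin{align*}
\|r_{1,\bM}\|_\infty&\lesssim N^{1-3a}M_1^aM_3\|u_{M_1}\|_{p_1}\|u_{M_2}\|_{p_2}\|u_{M_3}\|_{p_3},\qquad\textstyle\sum1/p_j=1,\\
\|r_{2,\bM}\|_\infty&\lesssim N^{1-3a}M_1\|u_{M_1}\|_2\|u_{M_2}\|_2\|u_{M_3}\|_\infty\|u_{M_4}\|_\infty,\\
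\|r_{3,\bM}\|_\infty&\lesssim N^{-a}M_1\|u_{M_1}\|_2\|u_{M_2}\|_2,\\
\|r_4\|_\infty&\lesssim N^{1-2a}\|g\|_2\|\partial_xV\|_2+N^{-3},\\
\|r''\|_q&\lesssim N^d\|g\|_q,\qquad q=2,\infty .
\end{align*}
For $j=1,2$, the functions $r_{j,\bM}-r_{j,\bM}^*$ and $N^{-1}\partial_xr_{j,\bM}$ obey the same bounds with an additional factor $(M_1/N)^d$.
\end{proposition}

All these bounds come from multilinear estimates. Any factors not displayed are estimated by $N^{-a}\|V_M\|_\infty\lesssim N^{-c_0}$.

\begin{proof}
\emph{Step 1: symbols.} For a holomorphic family of symbols put $m^*(\xi;\eta_1,\dots,\eta_k)=\overline{m(\bar\xi;-\eta_1,\dots,-\eta_k)}$. Then $\Op_m(V,\dots,V)^*=\Op_{m^*}(V,\dots,V)$. We write $m\in\mathcal S(\Lambda)$ if
\[
\|m\|_M+\frac NM\|m-m^*\|_M\lesssim\Lambda\qquad\text{for }1\le M\lesssim L .
\]
These classes multiply under products and compositions. If $m\in\mathcal S(\Lambda)$ and $\|1/m\|_M\lesssim1/\Lambda$, then $1/m\in\mathcal S(1/\Lambda)$. For a symbol defined block by block, it suffices to check the bounds on each block with $M=M_1$.

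Suppose that $m$ has norm at most $1$ on a block with $k\ge2$ and $M_1\lesssim L$, and that the inputs satisfy $\|f_j\|_2\le M_j^{-\varsigma}$. Then
\begin{equation}\label{prod}
\|\Op_m(f_1,\dots,f_k)\|_\infty+M_1\|\partial^{-1}\Op_m(f_1,\dots,f_k)\|_\infty\lesssim Q^k .
\end{equation}
On unbalanced blocks this is Bernstein's inequality. On balanced blocks we use the $L^1$ norm for the second term and put the two highest frequencies in $L^2$.

Write
\[
\mathcal F=\ell(D)p-\xi V-Vp+\sum_{j=2}^J\Op_{F_j}(p,\dots,p),\qquad\ell(\eta)=\sum_{j=1}^J\frac{\omega^{(j)}(\xi)}{j!}\eta^{j-1}.
\]
Each $F_j$ is $N^{1+a-j}$ times a polynomial in $\eta_1/N,\dots,\eta_j/N$ whose coefficients are bounded, and real for real $\xi$. So $F_j\in\mathcal S(N^{1+a-j})$.

We shall set $p=\sum_{k=1}^{k_0}p_k$, where $k_0=\lceil6/c_0\rceil+3$ and
\[
p_k=\Op_{q_k}(V,\dots,V),\qquad q_k\in\mathcal S(N^{1-ka}),\qquad\langle p_k\rangle=0 .
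\]
For $k\ge2$ let $\mathcal N_k$ be the part of degree $k$ in $V$ of $\mathcal F-\ell(D)p$. It depends only on $p_1,\dots,p_{k-1}$, and its symbol lies in $\mathcal S(N^{1+a-ka})$. By \eqref{Veq},
\[
\partial_tp_k=-i\Op_{\Sigma q_k}(V,\dots,V)+\mathcal D_{k+1}+\mathcal G_k,\qquad\Sigma=\sum_j\omega(\eta_j).
\]
Here $\mathcal D_{k+1}$ and $\mathcal G_k$ arise from replacing one argument by $\frac12\partial_x(V^2)$ and by $\frac12\partial_xg$, respectively.

\emph{Step 2: the first two orders.} Put $q_1=\xi/(\ell(\eta)-|\eta|^a)$. This cancels the part of $r$ which is linear in $V$. Next let $E_2$ be the symmetric symbol of $\frac12q_1(D)(V^2)+\mathcal N_2$, and put
\[
q=-\frac{E_2}{\ell(\eta)-\mu(\eta_1,\eta_2)},\qquad p_2=\Pi\Op_q(V,V).
\]
This cancels the quadratic part of $\Pi r$, apart from $\mathcal G_1$. Both denominators equal $\omega'(\xi)$ up to a term of norm $O(L^a)$, so a Neumann series inverts them.

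More precisely, $N^{2a-1}q$ is a power series in $\eta_1/N$, $\eta_2/N$ and in the four real even symbols $|\eta_1|^a/N^a$, $|\eta_2|^a/N^a$, $|\eta|^a/N^a$, $\mu/N^a$. It converges in a fixed neighbourhood of the origin, and its coefficients are real for real $\xi$. Hence $\tilde q=q-q(0,0)$ satisfies
\begin{equation}\label{qtilde}
\|\tilde q\|_M\lesssim N^{1-2a}(M/N)^a,\qquad\|\tilde q-\tilde q^*\|_M\lesssim N^{1-2a}M/N .
\end{equation}
On the set $|\eta_1|\sim|\eta_2|\sim M$, the same bounds hold for $M(\partial_{\eta_1}-\partial_{\eta_2})\tilde q$, because this derivative does not act on $|\eta|^a$.

\emph{Step 3: higher orders.} For $3\le k\le k_0$ we split $\mathcal D_k=\partial_xA_k+\Pi C_k$, where the symbol of $A_k$ lies in $\mathcal S(N^{1+a-ka})$. Unbalanced blocks go into $A_k$, after division by $i\eta$. For $k\ge4$, balanced blocks go into $C_k$. Their symbols have norm $O(N^{1-(k-1)a}M_1)$, and they define $r_2=\sum_{k\ge4}\partial^{-1}C_k$.

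For $k=3$ we use \eqref{gal} on balanced blocks. The term with the factor $\eta$ goes into $A_3$, and $C_3$ has symbol $\frac i3\Gamma[\tilde q]$. Its norm is $O(N^{1-3a}M_1^aM_3)$. If $M_3\sim M_1$, this is immediate from \eqref{qtilde}. If $M_3\ll M_1$, write
\[
\Gamma[\tilde q]=\eta_3\int_0^1G'(\eta_1+t\eta_3)\,dt-\eta_3\tilde q_\eta(\eta_3)
\]
and use the derivative bound. Replacing $\tilde q$ by $\tilde q-\tilde q^*$ gains a factor $(M_1/N)^d$.

Now let $E_k$ be the symbol of $A_k+\mathcal N_k$. On each block put $K=C_0(M_1/N)^aM_3$, with $C_0$ a large constant, and
\[
q_k=-\frac{(1-\rho(\eta/K))E_k}{\ell(\eta)-\Sigma/\eta}.
\]
With $\mu=\mu(\eta_1,\eta_2)$ we have
\[
\frac\Sigma\eta=\mu+\sum_{j\ge3}\frac{\eta_j}\eta(|\eta_j|^a-\mu).
\]
On $|\eta|\ge K$ this real even symbol has norm at most $CM_1^a+CN^a/C_0$. So the denominator can be inverted, and $q_k\in\mathcal S(N^{1-ka})$.

The part of $E_k$ which is not cancelled is $\Pi\rho(D/K)\Op_{E_k}(V,\dots,V)$. It vanishes on unbalanced blocks, since $K\ll M_1$. On balanced blocks we use $\|\Pi\rho(D/K)f\|_\infty\lesssim K\|f\|_1$. These terms, together with $\partial^{-1}C_3$, form $r_1$. The stated bounds for $r_1$, $r_2$ and $r_j-r_j^*$ follow. Those for $\partial_xr_j$ follow from Bernstein's inequality.

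\emph{Step 4: the remaining terms.} Define
\[
\phi=\partial^{-1}p+\theta,\qquad\theta(t,\xi)=-\frac12\int_0^t\langle\mathcal F+\mathcal F^*\rangle\,dt' .
\]
Then $r_3:=\langle r\rangle=\frac12\langle\mathcal F-\mathcal F^*\rangle$. Only balanced blocks of $\mathcal N_k-\mathcal N_k^*$ contribute to it. Their symbols have norm $O(N^{a-ka}M_1)$, which gives the bound for $r_3$.

By construction,
\[
r=r_1+r_2+r_3+\sum_{k\le k_0}\partial^{-1}\mathcal G_k+\partial^{-1}\mathcal D_{k_0+1}+\Pi\sum_{k>k_0}\mathcal N_k .
\]
The last two terms are $O(N^{-3})$ by \eqref{prod}, and we put them into $r_4$. In $\mathcal G_k$ we use the Leibniz rule to move the derivative from $g$ to the outside. The total derivatives give $r''$. The other terms contain the factors $g$ and $\partial_xV$. We estimate their $L^1$ norm and put them into $r_4$.

\emph{Step 5: admissibility.} By \eqref{prod}, $\|p\|_\infty\lesssim N^{1-c_0}$, and $\|\partial^{-1}(p_k-p_k^*)\|_\infty\lesssim N^{-kc_0}$ for $k\ge2$. The same holds for $k=1$, because $\ell-\ell^*$ is divisible by $\eta$ and so $(q_1-q_1^*)/\eta$ has norm $O(N^{-a})$. Also $\theta=\theta^*$.

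Finally, $\partial_tV=N^a\partial_xV'$ with $\|P_MV'\|_2\lesssim M^{-\varsigma}$, since $\|P_M(u^2)\|_2\lesssim QM^{-\varsigma}$ for $M\lesssim L$. So \eqref{prod} gives $|\partial_t\phi|\lesssim N^{1+a-c_0}$. As $\delta\ll c_0$, \eqref{adm} holds for $N\ge N_0(R)$.
\end{proof}

\section{Nonlinear estimates and local well-posedness}\label{sec:nonlin}

The aim of this section is the following proposition, from which Theorem \ref{thm:local} will be deduced.

\begin{proposition}\label{prop:local}
Let $s'\ge s$ and $R\ge1$. There are $T_0=T_0(s',R)>0$ and $C$ independent of $R$ such that, for $T\le T_0$, every smooth solution with $\|u\|_{X^s}\le R$ satisfies
\begin{equation}\label{tame}
\|u\|_{X^{s'}}\le C\|u(0)\|_{H^{s'}} .
\end{equation}
If $u_\lambda$ is a $C^1$ family of such solutions and $w=\partial_\lambda u_\lambda$, then
\begin{equation}\label{lip}
\|w\|_Y\le C\big(\|w(0)\|_{H^\sigma}+\|\partial^{-1}P_1w(0)\|_2\big).
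\end{equation}
\end{proposition}

The first two lemmas only assume \eqref{weak}, and they will be used again in Section \ref{sec:large}. Let $\tilde P=\tilde\chi(D/N)$, where $\tilde\chi\in C_c^\infty(\frac1{16},16)$ equals $1$ on $[\frac18,8]$.

\begin{lemma}\label{lem:nf}
There are multilinear expressions $B$ and $F$ in $u$, with output frequency in $[N/17,17N]$, such that $U=\tilde Pu+B$ satisfies
\[
(\partial_t+i\omega(D))U-\partial_x(VU)=F+\partial_x[\tilde P,V]u .
\]
All their blocks have $M_1\gtrsim N$ and $M_2\gtrsim N^{-\delta}M_1$. Moreover:
\begin{enumerate}
\item[(i)] $\|B_\bM\|_p\lessapprox M_1^{-a}\|u_{M_1}\|_p\|u_{M_2}\|_\infty$ for $1\le p\le\infty$.
\item[(ii)] The cubic blocks of $F$ have $M_3^3\lesssim M_1^2N$, and symbols of norm $\lessapprox M_3(N+M_3)^{-a}$.
\item[(iii)] The rest of $F$ is quartic. Each block is a sum, over dyadic $K,K'$ with
\[
N\lesssim K'\le K\lesssim M_1,\qquad K^2N\lesssim K'^3,\qquad M_3\gtrsim K',\qquad M_4\lesssim K,
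\]
of terms with symbols of norm $\lessapprox K^dK'^{-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tilde P(V^2)=0$,
\[
(\partial_t+i\omega(D))\tilde Pu-\partial_x(V\tilde Pu)=\tfrac12\tilde P\partial_x(u-V)^2+\partial_x[\tilde P,V]u .
\]
The first term on the right is removed by $B_2=\Op_n(u,u)$, where
\[
n=\frac{\eta\,\tilde\chi(\eta/N)(1-\rho(\eta_1/L))(1-\rho(\eta_2/L))}{2(\omega(\eta_1)+\omega(\eta_2)-\omega(\eta))}.
\]
For $j+k\le10$ we have
\begin{equation}\label{nsym}
|\partial_x^j\partial_\eta^kn_\eta(x)|\lessapprox(N+|x|)^{-a-j}N^{-k}.
\end{equation}
For $|x|\lesssim N$ this follows from \eqref{res}. For $|x|\gg N$ it follows from $2n=\tilde\chi(\eta/N)/(\mu-|\eta|^a)$.

We are left with the cubic term $\Op_n(\partial_x(u^2),u)-\partial_x(VB_2)$. By \eqref{gal}, its symbol is $ic/3$ with
\[
c=\eta\big(n_\eta(\eta_1)+n_\eta(\eta_3)\big)+\Gamma[n]-\eta\sum_{j=1}^3\rho(\eta_j/L)\,n(\eta_k,\eta_l),\qquad\{j,k,l\}=\{1,2,3\}.
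\]
It vanishes unless $\eta\sim N$ and $M_2\gtrsim L$. We claim that its norm is $\lessapprox M_3(N+M_3)^{-a}$.

If $M_3>L/4$, the terms with the factor $\eta$ have norm $\lessapprox N^d$, which is acceptable. The term $\Gamma[n]$ is bounded by \eqref{nsym}, using the mean value formula when $M_3\ll M_1$. If $M_3\le L/4$, then
\[
c=\eta\big(n_\eta(\eta_1)-n_{\eta-\eta_3}(\eta_1)\big)+G(\eta_1+\eta_3)-G(\eta_1),
\]
and both differences have norm $\lessapprox M_3M_1^{-a}$. This proves the claim.

Blocks with $M_3^3\le C_1M_1^2N$, for a large constant $C_1$, go into $F$ and give (ii). On the other blocks write $K=M_1$ and $K'=M_3$, so that $K'\gg N$. By \eqref{res}, the function $\Omega=\Sigma-\omega(\eta)$ has size $K^aK'$. In the coordinates $(\eta_1,\eta_3,\eta)$ it is smooth at the scales $(K,K',N)$. We remove these blocks by a cubic term $B_3$ with symbol $c/(3\Omega)$, whose norm is $\lessapprox(KK')^{-a}$. Then $B=B_2+B_3$ satisfies (i), because $K'^{-a}\|u_{K'}\|_\infty\lesssim1$.

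The new terms are $-\partial_x(VB_3)$ and those obtained by replacing one argument of $B_3$ by $\frac12\partial_x(u^2)$. In each of them the derivative costs at most $CK$. Each of the three arguments of $B_3$ contains an input of at least comparable frequency, and at most two inputs have frequency much larger than $K$. This gives (iii).
\end{proof}

Below, a dot denotes the derivative with respect to the parameter $\lambda$ of a family of solutions.

\begin{lemma}\label{lem:conj}
Let $\phi$ be the phase of Proposition \ref{prop:phase}. Then $v=\E^*U$ satisfies
\begin{equation}\label{veq}
\partial_tv=\E^*[F-ir^*U]+\nu,\qquad\nu=\E^*\big[m_1U+m_2\,\partial_x[\tilde P,V]u\big].
\end{equation}
The amplitudes obey $|m_j|+N|\partial_\xi m_j|\lesssim N^{-8}$ and $|\dot m_j|+N|\partial_\xi\dot m_j|\lesssim N^{-8}\|\dot\phi\|_\infty$. In particular $\|\nu\|_2\lesssim N^{-5}\sum_{M\sim N}\|u_M\|_2+N^{-5}\|U\|_2$.
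\end{lemma}

\begin{proof}
Let $\upsilon(\eta)=\upsilon_0(\eta/N)$ with $\upsilon_0\in C_c^\infty$. Then
\[
\upsilon(D)e_\xi(x)=e_\xi(x)\int\check\upsilon(y)e^{-i\xi y}e^{i(\phi(x-y)-\phi(x))}\,dy .
\]
By \eqref{adm} and Bernstein's inequality, $\|\partial_x^jp\|_\infty\lesssim L^{j+1}$. Taylor expansion of the last factor in $y$ therefore gives
\[
\upsilon(D)e_\xi=e_\xi\Big(\sum_{j=0}^J\frac{\upsilon^{(j)}(\xi)}{j!}(p+D)^j1+m\Big),\qquad|m|+N|\partial_\xi m|\lesssim(L/N)^{J+1}\le N^{-10}.
\]
Differentiation in $\lambda$ costs $\|\dot\phi\|_\infty$, because $\partial_x\dot\phi$ has frequencies $O(L)$.

Apply this with a multiplier equal to $N^{-1-a}\omega$ on the spectrum of $U$. It shows that, when paired with $U$, the function $(\partial_t+i\omega(D)-V\partial_x)e_\xi$ equals $ire_\xi$ up to an amplitude $O(N^{-8})$. Apply it again with a multiplier which vanishes near $[N/3,3N]$ and equals $1$ on the spectrum of $[\tilde P,V]u$. Now \eqref{veq} follows by differentiating $\int\overline{e_\xi}U\,dx$ and using Lemma \ref{lem:nf}.

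For the last assertion, write $m_j(\xi)=m_j(N/3)+\int_{N/3}^\xi\partial_\xi m_j$ and use the $L^2$ boundedness of $\E^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $\varsigma=\min(s,1/2)$ and $N\ge N_0(s',R)$. We have $\|u_M\|_{L^\infty L^2}\lesssim M^{-s}$ and $\|u_M\|_{L^4}\lesssim M^{-\alpha+\delta}$. Write $H=\max(N,M_1)$.

\emph{The potential.} By \eqref{gsym}, each block of $g$ has $L^2$ norm $\lessapprox H^{-2\alpha}$. By \eqref{num},
\[
d-2\alpha=-2\beta-2\eps,\qquad2d-2\alpha-s\le-3\eps .
\]
Hence
\[
\|r''\|_{L^2}\lessapprox N^{-2\beta-2\eps},\qquad\|r_3\|_{L^1L^\infty}+\|r_4\|_{L^1L^\infty}\lessapprox N^{-2\eps}.
\]
For $r_1$ take $(p_1,p_2,p_3)=(2,4,4)$ and use $1+a-s-2\alpha\le3a-1-3\eps$. For $r_2$ use $1-2s+(1-2s)_+\le3a-1-2\eps$. In both cases, up to a power of $\log N$,
\begin{equation}\label{rblock}
\|r_{j,\bM}\|_{L^1L^\infty}\lesssim(M_1/N)^{3a-1}M_1^{-2\eps}.
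\end{equation}
The right side is $O(N^b)$. After multiplication by $(M_1/N)^d$ it is $O(N^{-2\eps})$. So \eqref{rhyp} holds.

\emph{The normal form.} By Lemma \ref{lem:nf}(i) and \eqref{num},
\begin{equation}\label{Bblock}
\|B_\bM\|_{S_N}\lessapprox N^{-\beta}H^{1/2-a-s-\alpha}\lesssim N^{-s}(N/H)^dH^{-1/12}.
\end{equation}
We claim that
\begin{equation}\label{Fblock}
\|F_\bM\|_{L^{4/3}}\lessapprox N^{-s-\beta}(N/H)^dH^{-2\eps}.
\end{equation}
For cubic blocks put $\bar M=N+M_3$. Three $L^4$ norms give $\bar M^{d-\alpha}H^{-2\alpha}$. The quotient of this by the right side of \eqref{Fblock} is at most
\[
(\bar M/N)^{d/2-\beta}(N/H)^{2\beta}\le\big((\bar M/N)^3(N/H)^2\big)^\beta\lesssim1 .
\]
For quartic blocks put the lowest frequency in $L^\infty$. This gives $K^{d+(1/2-s_a)_+}K'^{-a-\alpha}H^{-2\alpha}$. By \eqref{num} we have $a+d/2+\beta\ge3/4$, and the quotient is
\begin{equation}\label{quart}
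\lesssim K^{1/2}K'^{-a-d/2-\beta}N^{3\beta-d/2}\lesssim N^{2\beta-1/2}.
\end{equation}
This proves \eqref{Fblock}.

\emph{The estimate for $u$.} Every block of $B$ and $F$ has an input of frequency $\gtrsim N$, which we may measure in $X^{s'}$. So Lemma \ref{lem:linear} applies to \eqref{veq} with $W=U$ and $A=C(R)N^{-s'}\|u\|_{X^{s'}}$. By \eqref{frame},
\begin{equation}\label{recover}
P_N^+u=P_N^+\E v+P_N^+(\psi(D/N)^2-\E\E^*)U-P_N^+B .
\end{equation}
Since $u$ is real, we obtain
\begin{equation}\label{high}
\|u_N\|_{S_N}\le C\|\tilde Pu(0)\|_2+C(R)N^{-s'-\delta/2}\|u\|_{X^{s'}} .
\end{equation}

\emph{The estimate for $w$.} Normalize $\|w\|_Y=1$. All expressions above are multilinear. Replacing one input $u_M$ by $w_M$ costs a factor $M^\kappa$, hence at most $H^\kappa$ on a block. The decay in $H$ in \eqref{Bblock}, \eqref{Fblock} and in the bound for $g$ absorbs this loss. Using also \eqref{rblock} and $3a-1+\kappa>2\eps$, we find
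\begin{gather*}
\|\dot B\|_{S_N}+\|\dot F\|_{S_N'}\lesssim N^{-\sigma-\eps},\\
\|\dot r'\|_{L^1L^\infty}\lesssim N^{\kappa-\eps},\qquad\|\dot r''\|_{L^2}\lesssim N^{\kappa-2\beta-\eps}.
\end{gather*}

Next we show that $\|\dot\phi\|_\infty\lesssim N^d(\log N)^C$. For $p_1$ this follows from $\|\partial^{-1}\dot V\|_\infty\lesssim1$, since $\sigma>-1/2$. For $p_k$ with $k\ge2$, \eqref{prod} gives $N^{1-ka}Q^k\le N^d$, since $Q^2\le N^a$ and $\kappa\le1$. A block of $\dot\theta$ is $O(N^dM_1^{\kappa-2s})$, and $\kappa<2s$.

Differentiating \eqref{veq} in $\lambda$ shows that $\dot v=\E^*[W]$ with $W=\dot U-i\dot\phi^*U$, and that
\[
\partial_t\dot v=\E^*\big[\dot F-i\dot\phi^*F-i\dot r^*U-ir^*W\big]+\dot\nu .
\]
We have $\|\dot\phi^*U\|_{S_N}\lesssim N^{-\sigma-\delta/2}$ and $\|\dot\nu\|_2\lesssim N^{-3}$. So Lemma \ref{lem:linear} applies with $A=C(R)N^{-\sigma}$, and as before
\begin{equation}\label{highw}
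\|w_N\|_{S_N}\le C\|\tilde Pw(0)\|_2+C(R)N^{-\sigma-\delta/3}\|w\|_Y .
\end{equation}

\emph{Conclusion.} Increase $N_0$ so that, after square summation over $N\ge N_0$, the last terms in \eqref{high} and \eqref{highw} can be absorbed. For $N<N_0$, and for $\partial^{-1}w_1$, we use Duhamel's formula and Bernstein's inequality. Here
\[
\|P_N(u^2)\|_2\lesssim N^{1/2}\|u\|_2^2,\qquad\|P_N(uw)\|_2\lesssim N^2\|u\|_{H^s}\|w\|_{H^\sigma},
\]
the latter because $s+\sigma>0$. The nonlinear contributions carry a factor $T$, and the $L^4$ norms a factor $T^{1/4}$. They are therefore absorbed for $T\le T_0(s',R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Denote the given exponent by $s_1$, and choose $\eps$ so that $s\le s_1$. For smooth solutions the $X^s$ norm is continuous in $T$. A continuity argument based on \eqref{tame}, with $s'=s$ and $s'=2$, shows that they exist up to a time depending only on $s_1$ and $\|u_0\|_{H^s}$. On this interval \eqref{tame} also holds for $s'=s_1$ and $s'=s_1+1$.

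Integrating \eqref{lip} along a segment of data gives
\[
\|u-\tilde u\|_{X^\sigma}\lesssim\|u_0-\tilde u_0\|_{H^\sigma}\qquad\text{if }P_1(u_0-\tilde u_0)=0 .
\]
On $\R$ these facts extend to all data in $H^\infty$, by approximation with $(1-\rho(nD))u_0$ as $n\to\infty$. On $\T$ the substitution $u(t,x)=\langle u_0\rangle+\tilde u(t,x+\langle u_0\rangle t)$ reduces the theorem to data with mean zero.

We finish with a Bona-Smith argument \cite{BS}. For $u_0\in H^{s_1}$ and $k\ge1$, let $u^k$ be the solution with datum $\rho(D/2^k)u_0$, and put $c_k=\sum_j2^{-|j-k|}2^{js_1}\|P_{2^j}u_0\|_2$. Then
\[
\|u^k\|_{X^{s_1+1}}\lesssim2^kc_k,\qquad\|u^{k+1}-u^k\|_{X^\sigma}\lesssim2^{k(\sigma-s_1)}c_k .
\]
Hence, for some $c>0$,
\[
2^{js_1}\|P_{2^j}(u^{k+1}-u^k)\|_{S_{2^j}}\lesssim2^{-c|j-k|}c_k .
\]
It follows that $\|u^{k'}-u^k\|_{X^{s_1}}^2\lesssim\sum_{j\ge k}c_j^2$ for $k'>k$. So $u^k$ converges in $C([0,T];H^{s_1})$, uniformly for $u_0$ in compact sets. Each map $u_0\mapsto u^k$ is continuous by the classical theory. The limit is therefore the required continuous extension. It solves \eqref{eq} in the sense of distributions, since $s_1>0$.
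\end{proof}

\section{Short time Strichartz estimates for large solutions}\label{sec:large}

From now on $a>1/2$, so that $\beta=d/8$, $s=\frac34d+\eps$ and $\alpha=\frac58d+\eps$. We take $\varsigma=0$ in \eqref{weak}. Thus Proposition \ref{prop:phase} and Lemmas \ref{lem:nf} and \ref{lem:conj} hold above a frequency $N_0$ which depends only on the mass. In this section we turn bounds in $L^\infty L^2$ into Strichartz estimates.

The first estimate is used below the energy space. Its constants do not depend on the size of the weight $z_M$.

\begin{proposition}\label{prop:env}
Let $a>3/5$ and $\gamma=a/2-s>0$. Let $z_M\ge1$ be nonincreasing in $M$, with $z_M\le(N/M)^\gamma z_N$ for $M\le N$. Suppose that a smooth solution satisfies
\[
\|u\|_{L^\infty L^2}\le R,\qquad\|u_M\|_{L^\infty L^2}\le RM^{-s}z_M\quad\text{for all }M .
\]
If $T\le T_1(R)$, then
\begin{equation}\label{env}
\|u_M\|_{L^4}\le M^{-\alpha+\delta}z_M^{3/2}\quad\text{for all }M .
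\end{equation}
\end{proposition}

\begin{proof}
By continuity in $T$, we may assume \eqref{env} and must improve it by a factor $1/2$. Fix $N\ge N_0(R)$ and put $Z=z_N$. Since $s+\gamma=a/2$ and $\alpha+\frac32\gamma\le\frac34-\frac54d$, we have for $M\le N$
\begin{equation}\label{low}
\|u_M\|_{L^\infty L^2}\lesssim N^{-s}Z\,(N/M)^{a/2},\qquad\|u_M\|_{L^4}\lessapprox N^{-\alpha}Z^{3/2}(N/M)^{\frac34-\frac54d}.
\end{equation}
For $M\ge N$ we use $z_M\le Z$.

Insert \eqref{low} into Proposition \ref{prop:phase}. With exponents $(2,4,4)$,
\[
\|r_{1,\bM}\|_{L^1L^\infty}\lessapprox N^{-3\eps}Z^4(M_3/M_1)^{\frac14+\frac54d}(M_1/N)^{2d}.
\]
Since $M^{1/2}\|u_M\|_2\lesssim N^{1/2-s}Z$ for $M\le N$, the terms $r_2$ and $r_3$ are $\lessapprox N^{-4\eps}Z^4$ and $\lessapprox N^{-d/2}Z^2$, respectively. By \eqref{gsym} and \eqref{low}, $\|g\|_{L^2}\lessapprox N^{-2\alpha}Z^3$ and $\|\partial_xV\|_{L^\infty L^2}\lesssim N^{1-s}Z$. Altogether
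\[
\|r'\|_{L^1L^\infty}\lesssim Z^4,\qquad\|r''\|_{L^2}\lessapprox N^{-2\beta-2\eps}Z^3 .
\]

In Lemma \ref{lem:nf}(i) we use $\|u_{M_2}\|_\infty\lesssim M_2^{1/2}$. This gives
\[
\|B\|_{L^\infty L^2}\lessapprox N^{\frac12-a-s}Z,\qquad\|B\|_{L^4}\lessapprox N^{\frac12-a-\alpha}Z^{3/2}.
\]
Hence $\|U\|_{L^\infty L^2}\lesssim N^{-s}Z$ and $\|U\|_{L^4}\lesssim N^{-\alpha+\delta}Z^{3/2}$.

The cubic blocks of $F$ satisfy \eqref{Fblock} with an additional factor $Z^{9/2}$. Indeed, for $M_3\le N$ the factor $M_3/N$ in the symbol compensates the growth in \eqref{low}. In the quartic blocks the lowest frequency now costs $K^{1/2}$ instead of $K^{1/2-s_a}$. The loss $K^{s_a}\lesssim N^{s_a}(H/N)^d$ is absorbed by the factor $(N/H)^d$ in \eqref{Fblock} and the gain in \eqref{quart}, because $2\beta-\frac12+s_a=\frac12-a<0$. Therefore
\[
\|F-ir''^*U\|_{L^{4/3}}\lesssim N^{-s-\beta-\eps}Z^{9/2}.
\]

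Apply Lemma \ref{lem:short} to \eqref{veq} with $q=4$ and $\tau=Z^{-4}$, including the term with $r'$ in $\nu$. We obtain
\[
\|\E v\|_{L^4}\lesssim(\log N)^2\big(N^\beta Z^{1/2}\cdot N^{-s}Z+N^{2\beta}Z^{-3}\cdot N^{-s-\beta}Z^{9/2}\big)\lesssim(\log N)^2N^{-\alpha}Z^{3/2}.
\]
By \eqref{recover}, $\|u_N\|_{L^4}\le C(R)(\log N)^2N^{-\alpha}Z^{3/2}$. This improves \eqref{env} for $N\ge N_0(R)$. For $N<N_0$, Bernstein's inequality gives $\|u_N\|_{L^4}\le CR(TN_0)^{1/4}N^{-s}z_N$, which suffices when $T$ is small.
\end{proof}

For $a\le3/5$ the energy space lies at or below the local threshold, and we use a different norm.

\begin{proposition}\label{prop:sup}
Let $a>1/2$ and $\mathfrak b(t)=\sum_M\|u_M(t)\|_\infty$. If a smooth solution satisfies $\|u\|_{L^\infty H^{a/2}}\le R$ on $[0,T]$, where $T\le1$, then $\|\mathfrak b\|_{L^4}\le C(R)$.
\end{proposition}

\begin{proof}
Let $\mathcal B=1+\|\mathfrak b\|_{L^4}$, which is finite, and let $N\ge N_0(R)$. We have $\|g\|_\infty\lesssim\mathfrak b^2$, $\|g\|_2\lessapprox N^{-a/2}\mathfrak b$ and $\|\partial_xV\|_2\lesssim N^{1-a/2}$. Proposition \ref{prop:phase}, with exponents $(2,2,\infty)$ for $r_1$, gives
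\[
\|r\|_{L^1L^\infty}\lessapprox(N^{2-3a}+N^d)\mathcal B^2,\qquad\text{hence}\qquad\|r\|_{L^1L^\infty}\lesssim N^a\mathcal B^2 .
\]
Lemma \ref{lem:nf}(i) gives $\|U\|_2\lesssim N^{-a/2}$ and $\|B\|_\infty\lessapprox N^{1/2-a}\mathfrak b$.

We estimate $F$ in $L^1_x$, with the two highest frequencies in $L^2$ and the third in $L^\infty$. In the quartic blocks the lowest frequency costs $K^{d/2}$, and $K^{d/2}K'^{-a}\lesssim1$. Thus $\|F_\bM\|_1\lessapprox M_1^{d-a}\mathfrak b$, and $\|F\|_{L^{4/3}L^1}\lessapprox N^{d-a}\mathcal B$.

Apply Lemma \ref{lem:short} with $q=\infty$ and $\tau=N^{-a}\mathcal B^{-2}$, including the whole term with $r$ in $\nu$. By \eqref{recover},
\[
\|u_N\|_{L^4L^\infty}\lesssim N^{(1-2a)/4}\mathcal B^{1/2}+N^{-\delta}\mathcal B .
\]
Sum over $N\ge N_0$ with $N_0$ large, and use Bernstein's inequality for $N<N_0$. This yields $\mathcal B\le C(R)(1+\mathcal B^{1/2})+\mathcal B/2$, and the claim follows.
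\end{proof}

\section{Energy estimates}\label{sec:energy}

In this section we propagate the $H^s$ norm for all times. Recall that $s=\frac34(1-a)+\eps$. We have $s<a/2$ if $a>3/5$, and $s>a/2$ otherwise.

\begin{proposition}\label{prop:global}
Let $a>1/2$, and let $u$ be a smooth solution with $\|u(0)\|_{H^s}\le R$. On its interval of existence,
\[
\|u(t)\|_{H^s}\le\begin{cases}C(R)(1+t)^{20(a-2s)},&a>3/5,\\ C(R)e^{C(R)t},&a\le3/5.\end{cases}
\]
\end{proposition}

Let $N_*$ be large and $h(\xi)=h_0(\xi/N_*)$. Here $h_0$ is smooth, even and positive, equal to $1$ on $[-1,1]$ and to $|\xi|^{2s-a}$ for $|\xi|\ge2$. Put $m_2(\xi)=|\xi|^ah(\xi)$ and $f=\omega h$.

For a symbol $m$ on the hyperplane $\xi_1+\dots+\xi_k=0$, let $\Lambda_k(m)=\int\Op_m(u,\dots,u)\,dx$. Write $\xi_{ij}=\xi_i+\xi_j$ and $\Omega_k=\sum_j\omega(\xi_j)$. For symmetric $m$,
\[
\frac d{dt}\Lambda_k(m)=-i\Lambda_k(\Omega_km)+\frac{ik}2\Lambda_{k+1}\big(\xi_{12}\,m(\xi_{12},\xi_3,\dots,\xi_{k+1})\big).
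\]
Define
\[
m_3=\frac{f(\xi_1)+f(\xi_2)+f(\xi_3)}{\Omega_3},\qquad c_4=\sum_{i<j}\xi_{ij}\,m_3(\xi_{ij},\xi_k,\xi_l),\qquad m_4=\frac{c_4}{\Omega_4},
\]
where $\{i,j,k,l\}=\{1,2,3,4\}$. The next lemma shows that both quotients extend continuously across the zeros of their denominators. The modified energy
\[
\tilde E=\Lambda_2(m_2)-\tfrac13\Lambda_3(m_3)-\tfrac1{12}\Lambda_4(m_4)
\]
then satisfies
\begin{equation}\label{quintic}
\frac{d\tilde E}{dt}=-\frac i6\Lambda_5\big(\xi_{12}\,m_4(\xi_{12},\xi_3,\xi_4,\xi_5)\big).
\end{equation}

\begin{lemma}\label{lem:symbols}
The symbol $m_3$ has norm $O(h(M))$ on the set $\max|\xi_j|\sim M$. The symbol $m_4$ vanishes if all $|\xi_j|\le N_*/2$. On a block $\bM$ it has norm
\[
O\big(M_1^{-a}(h(M_1)+h(M_3))\big).
\]
\end{lemma}

\begin{proof}
We have $m_3=1$ when all $|\xi_j|\le N_*$, and this implies the statement on the support of $m_4$. When all three frequencies are comparable, $m_3$ is smooth by \eqref{res}. Otherwise write
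\[
S(x,y):=m_3(x,y,-x-y)=\frac{\int_0^1f'(x+ty)\,dt-m_2(y)}{\int_0^1\omega'(x+ty)\,dt-|y|^a},\qquad|y|\ll|x|\sim M .
\]
Since $s>0$, the symbols $m_2(y)$ and $ym_2'(y)$ have norm $O(M^ah(M))$ on $|y|\le M$. A Neumann series therefore shows that, on this set,
\begin{equation}\label{Sbound}
M^j\partial_x^j(y\partial_y)^kS\ \text{ has norm }O(h(M)),\qquad j\le2,\ k\le1 .
\end{equation}
This proves the assertion on $m_3$.

For $m_4$ we have $M_1\sim M_2\gtrsim N_*$. With $S_{ij}=S(\xi_i,\xi_j)$,
\begin{equation}\label{c4}
c_4=\xi_{12}(S_{34}-S_{12})+\xi_{13}(S_{24}-S_{13})+\xi_{14}(S_{23}-S_{14}).
\end{equation}

\underline{Case I: $M_3\ll M_1$.} Here $\Omega_4=\xi_{12}(\mu(\xi_1,\xi_2)-\mu(\xi_3,\xi_4))$, and the inverse of the bracket has norm $O(M_1^{-a})$. So it suffices to divide $c_4$ by $\xi_{12}=-\xi_{34}$. The first term of \eqref{c4} gives $h(M_1)+h(M_3)$.

For the other two terms put $x=\xi_1$, $G(x,y)=xS(x,y)$ and
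\[
\Xi(x,y)=G(x-y,y)-G(x,y)-yS(x,y).
\]
Since $S_{24}=S(x+\xi_3,\xi_4)$ and $S_{23}=S(x+\xi_4,\xi_3)$, their sum equals
\[
\sum_{j=3,4}\Big(G(x-\xi_j+\xi_{34},\xi_j)-G(x-\xi_j,\xi_j)+\Xi(x,\xi_j)\Big).
\]
Each difference of values of $G$ is $\xi_{34}$ times an average of $\partial_xG$. The symmetry $S(x-y,y)=S(x,-y)$ shows that $\Xi$ is odd in $y$. Hence $\Xi(x,\xi_3)+\Xi(x,\xi_4)$ is $\xi_{34}$ times an average of $\partial_y\Xi$. Finally,
\[
\Xi=-y\Big(\int_0^1(\partial_xG)(x-ty,y)\,dt+S(x,y)\Big),
\]
so $\partial_y\Xi$ has norm $O(h(M_1))$ by \eqref{Sbound}.

\underline{Case II: $M_4\ll M_3\sim M_1$.} By \eqref{res} and a Neumann series, $1/\Omega_4$ has norm $O(M_1^{-1-a})$. The symbol $c_4$ has norm $O(M_1h(M_1))$.

\underline{Case III: $M_4\sim M_1$.} Let $\mathcal R=\sum_jf(\xi_j)/\Omega_4$. If three of the frequencies have the same sign, then $|\Omega_4|\sim M_1^{1+a}$. Otherwise we may assume $\xi_1,\xi_3>0>\xi_2,\xi_4$. Then
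\[
\sum_jf(\xi_j)=\xi_{12}\xi_{14}\int_0^1\!\!\int_0^1f''(\xi_1-t\xi_{12}-t'\xi_{14})\,dt\,dt',
\]
and likewise for $\omega$. All arguments of $f''$ and $\omega''$ are positive and of size $M_1$. In both situations $\mathcal R$ is smooth at scale $M_1$, with size $O(h(M_1))$.

Put $\Delta f(x,y)=f(x+y)-f(x)-f(y)$, so that $S=\Delta f/\Delta\omega$. We have $\Delta f(\xi_1,\xi_2)+\Delta f(\xi_3,\xi_4)=-\sum_jf(\xi_j)$, and the same for $\omega$. It follows that
\[
\frac{\xi_{12}(S_{34}-S_{12})}{\Omega_4}=\frac{S_{12}-\mathcal R}{\mu(\xi_3,\xi_4)-|\xi_{34}|^a}.
\]
The inverse of the last denominator has norm $O(M_1^{-a})$. This follows from a Neumann series where $|\xi_{34}|\ll M_1$, and from \eqref{res} elsewhere. The other two terms of \eqref{c4} are treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Write $\Lambda=\Lambda_2(m_2)$. By conservation of mass, $\|u(t)\|_2\le R$.

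\emph{Coercivity.} Put the two highest frequencies in $L^2$ and apply Bernstein's inequality to the others. By Lemma \ref{lem:symbols}, for any $N'\le N_*$,
\[
|\Lambda_3(m_3)|\lesssim R^3N'^{1/2}+RN'^{1/2-a}\Lambda,\qquad|\Lambda_4(m_4)|\lesssim R^2N_*^{1-2a}\Lambda .
\]
In the second bound we used that $Mh(M)$ increases like a power of $M$. Thus, for $N_*\ge N_0(R)$,
\begin{equation}\label{coer}
|\tilde E-\Lambda|\le\tfrac14\Lambda+C(R).
\end{equation}

\emph{The quintic term.} Each term of \eqref{quintic} comes from a block $\bM$ of $m_4$ by replacing one argument with $\frac12\partial_x(u^2)$. Let $H_1\ge\dots\ge H_5$ be its five input frequencies. Then $H_1\sim H_2\gtrsim M_1\gtrsim N_*$ and $H_5\lesssim M_3$. The symbol has norm
\begin{equation}\label{m5}
\lesssim M_1^d(h(M_1)+h(M_3)).
\end{equation}

\underline{Case $a\le3/5$.} Fix $N_*=N_0(R)$. Since $h$ is essentially increasing, \eqref{m5} is $O(H_1^{1-2a}m_2(H_1))$. Putting the three lowest frequencies in $L^\infty$ gives $|d\tilde E/dt|\lesssim\mathfrak b^3\Lambda$.

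The Gagliardo-Nirenberg inequality reads $\|u\|_3^3\lesssim\|u\|_2^{3-1/a}\|u\|_{H^{a/2}}^{1/a}$, and $1/a<2$. So the conservation laws bound $\|u(t)\|_{H^{a/2}}$ by $C(R)$. Proposition \ref{prop:sup} then bounds $\int\mathfrak b^3$ on every unit interval. The claim follows from \eqref{coer} and Gronwall's inequality.

\underline{Case $a>3/5$.} Initially $\Lambda\lesssim R^2N_*^{a-2s}$. Choose $C_*=C_*(R)$ large, and assume as a bootstrap hypothesis that $\Lambda\le C_*N_*^{a-2s}$. Define $M_0=N_*^{1-2s/a}$ and
\[
z_M=\max\Big(1,\frac{N_*}{\max(M,M_0)}\Big)^\gamma,\qquad\gamma=\frac a2-s .
\]
Then $z_M=M_0^s$ for $M\le M_0$. The mass for $M\le M_0$, and the bound on $\Lambda$ for $M>M_0$, give $\|u_M\|_2\lesssim M^{-s}z_M$. By Proposition \ref{prop:env}, \eqref{env} holds on every subinterval of a length $T_1(R)$ which does not depend on $N_*$.

Now $h$ is essentially decreasing, so \eqref{m5} is $O(H_1^dh(H_5))$. Put the four highest frequencies in $L^4$ and the lowest in $L^\infty$. Since $M^{-\alpha}z_M^{3/2}$ is decreasing, the contribution of a block over such a subinterval is
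\[
\lessapprox H_1^{d-2\alpha}\,\Phi(H_5),\qquad\Phi(M)=h(M)M^{1/2-2\alpha}z_M^3\min(1,M^{-s}z_M).
\]
Up to constants, $\Phi$ is a power of $M$ on each of the ranges $M\le M_0$, $M_0\le M\le N_*$ and $M\ge N_*$. Up to $O(\eps)$, the three exponents are
\[
\tfrac12-\tfrac54d>0,\qquad-\tfrac32+3d<0,\qquad-\tfrac12+\tfrac12d<0 .
\]
Here we used $d<2/5$. Hence $\Phi\lesssim\Phi(M_0)\sim M_0^{1/2+d+\eps}$.

As $d-2\alpha<-d/4$, the sum over blocks converges. The increment of $\tilde E$ on the subinterval is therefore at most $C(R)N_*^{a-2s}N_*^{\vartheta+O(\eps)}$, where
\[
\vartheta=-1+\frac94d+\frac{(2-5d)(1+2d)}{4(1-d)}=-\frac{19d^2-12d+2}{4(1-d)}\le-\frac1{38}.
\]
For small $\eps$ the increment is at most $C(R)N_*^{a-2s-1/40}$. By \eqref{coer}, the bootstrap hypothesis persists up to time $c(R)N_*^{1/40}$. Since $\|u\|_{H^s}^2\lesssim R^2+\Lambda$, the choice $N_*\sim_R(1+t)^{40}$ proves the claim.
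\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $s_1>\frac34(1-a)$ be the given exponent, and choose $\eps$ so that $s\le s_1$. As in the proof of Theorem \ref{thm:local}, the bound of Proposition \ref{prop:global} extends to all data in $H^\infty$. In that proof the existence time depends only on $s_1$ and the $H^s$ norm, and the $H^{s_1}$ and $H^2$ norms grow at most by a constant factor over this time.

Fix a ball in $H^{s_1}$ and $T>0$. By Proposition \ref{prop:global}, the local theory can be iterated with a uniform time step until $[0,T]$ is covered. So smooth solutions are global. The composition of the finitely many local solution maps is the continuous extension to $C([0,T];H^{s_1})$.
\end{proof}

\end{document}
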